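\documentclass[12pt]{article}
\usepackage[a4paper, total={7in, 10in}]{geometry}
\usepackage{amsmath,amssymb,booktabs,makecell}
\usepackage[super,comma,sort&compress]{natbib}
\usepackage{hyperref}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\noindent\textbf{\large Entanglement distribution over long fiber without compensator loss using a chirped pump}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{SUMMARY}

Long fiber links need narrow coincidence windows to reject multi-pair events. The longest demonstrations keep the window narrow by sending one photon through a dispersion compensator, which accounts for 10~dB of the 66~dB loss in the 155~km silicon-chip experiment of Du et al. We show theoretically that the compensator can act on the pump instead, where its loss costs no pairs. A weighted sum of the two arrival times then has a distribution that is exactly independent of fiber length. For the parameters of the 155~km link, we prove that the pair rate at a fixed accidental fraction rises at least 5.2-fold. For equal arms and wide filters, the rate approaches that of a lossless compensator and is within a factor of 2.3 of a bound that holds for every pump. It exceeds the rate of all unchirped Gaussian sources by a factor that grows as the square root of distance. The same time tags also resolve polarization mode dispersion to all orders. These results are derived within a stated model, and no experiment or simulation is reported.

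\section*{KEYWORDS}
Entanglement distribution, Silicon photon pair source, Dispersion compensation, Chirped pump

\section*{INTRODUCTION}

Polarization entanglement has been distributed over 248~km of deployed fiber\cite{neumann22} and 404~km of spooled fiber\cite{zhuang} with lithium niobate sources. Du et al.\cite{du} reached 155~km of metropolitan fiber with a silicon chip, recording 0.7 pairs per second at a reported fidelity of 87.6(5)\%. Path entanglement has since been sent between silicon chips over 80~km.\cite{roux} At these distances a stronger pump raises the rate only at the expense of fidelity, because photons from different pairs fall into the same coincidence window.

Chromatic dispersion widens this window from tens of picoseconds to nanoseconds. The standard remedy is Franson's nonlocal compensation,\cite{franson} in which one photon crosses a dispersion compensation module (DCM). The module costs 10~dB on the 155~km link\cite{du} and about 7~dB on the 248~km link.\cite{neumann22} Recent networks either include such modules\cite{borges} or accept a broader peak to avoid their loss.\cite{selimovic} Operation in the O-band needs no module,\cite{grieve} but the fiber attenuation is higher there.

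The closest earlier alternative is due to Sedziak, Lasota and Kolenderski.\cite{sedziak,lasota} They refer both detections to the clock of a pulsed pump and optimize the pulse duration and the phase matching. Their pair amplitudes are real Gaussians. For equal arms of group-delay dispersion $\beta$, the smallest heralded width they obtain is $\sqrt{\beta}$, or 68~ps for 200~km arms. The window therefore still grows with distance, however good the detectors are.

In this work, we remove that growth by chirping the pump. The underlying optics is the temporal counterpart of the two-photon imaging of Pittman et al.,\cite{pittman} in which a curved pump wavefront acts as a mirror. Temporal imaging of photon pairs has also been studied,\cite{tsang,cho,dong} and we do not claim the imaging law as new. Our contributions are a distribution scheme built on it, a lower bound on its rate that includes multi-pair noise, filtering, jitter and overlap of successive pulses, and upper bounds that separate it from the earlier approaches. We also bound the error left by polarization mode dispersion (PMD), to which Du et al.\ attribute most of their loss of fidelity in transmission.

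\section*{RESULTS}

\section*{Source model and figure of merit}

A Sagnac source between the two users emits $|\Phi\rangle=(|HH\rangle+|VV\rangle)/\sqrt2$ by spontaneous four-wave mixing (SFWM). The index $j=s,i$ labels the signal and idler arms, and $\Omega_j$ is the angular detuning from the channel center. We make four assumptions.

\begin{enumerate}
\item The gain is low and phase matching is flat over the channels, so pairs are created at time $t$ with amplitude $\xi(t)\propto E(t)^2$, where $E$ is the pump field. A fraction $h_j$ of the photons in arm $j$ comes from pairs. The rest is unpolarized noise with the same time profile.
\item Each channel filter has an even, log-concave amplitude transmission $f\ge0$, with $f(0)=1$ and $\sum_m f(\Omega+mB)^2=1$. This includes rectangular and raised-cosine passbands of width $B$. We write $b=B^{-1}\int f^4\le1$.
\item Arm $j$ has total efficiency $\eta_j\ll1$ and applies the phase $\beta_j\Omega_j^2/2$. We take $\beta_s\ge\beta_i>0$, since the common sign is immaterial. PMD is treated separately below.
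\item Each time tag has independent Gaussian jitter of standard deviation $\sigma$ relative to the pump clock.
\end{enumerate}

Let $R$ and $A$ be the rates of accepted true and accidental coincidences. The Bell-state fidelity is $F=(R+A/4)/(R+A)$. Because $R$ is linear in the brightness and $A$ is quadratic, the ratio $Q=R^2/A$ does not depend on pump power, and
\begin{equation}
R=Q\,\frac{A}{R}=Q\,\frac{1-F}{F-1/4}.
\end{equation}
Comparing $Q$ is therefore the same as comparing rates at equal fidelity. This also holds for the visibility-based fidelity used by Du et al., which in this model depends only on $A/R$. All efficiencies enter through $K=\eta_s\eta_ih_sh_i$.

For a continuous-wave (CW) pump, a DCM of transmission $\eta_D$ and a window of width $w$,
\begin{equation}\label{eq:dcm}
Q_{\rm DCM}\le \eta_D K\,\frac{b^2\erf^2(w/4\sigma)}{w}\le 0.1776\,\eta_D\,\frac{K}{\sigma}.
\end{equation}

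\section*{Dispersion compensation on the pump}

Define
\begin{equation}
r=\frac{\beta_s}{\beta_i},\qquad \beta_p=\frac{\beta_s\beta_i}{\beta_s+\beta_i},\qquad T=\beta_sB .
\end{equation}
The DCM is taken out of the quantum channel. The chip is pumped with period $T$ by pulses of spectrum
\begin{equation}\label{eq:pump}
\tilde E(\Omega)\propto\exp\!\left(-2\sigma_0^2\Omega^2-i\beta_p\Omega^2\right),
\end{equation}
where $\sigma_0$ is a free parameter. This is a Gaussian pulse that has crossed a compensator set to the harmonic mean $2\beta_p$ of the two arms. The loss of that compensator is made up by the pump amplifier. We give the pulses independent random phases and treat them as non-overlapping at the chip. Their photons do overlap after the fiber, and this is included in the analysis.

Each idler tag is assigned to the nearest pulse. The tags $t_s$ and $t_i$ are measured from that pulse, after subtracting the fixed link delays. A coincidence is accepted if
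\begin{equation}\label{eq:rule}
|t_s+r\,t_i|\le\sqrt2\,\sigma_\Delta,\qquad \sigma_\Delta^2=(1+r^2)\sigma^2+(1+r)^2\sigma_0^2 .
\end{equation}
For a pair timed from its own pulse, the distribution of $t_s+rt_i$ does not depend on the fiber length at fixed $r$. Each photon still spreads over a time $\beta_jB$, but an early signal is paired with a late idler.

To state the rate, let $\sigma_p^2=\sigma_0^2+\beta_p^2/(4\sigma_0^2)$ be the variance of the emission time and put $\sigma_1^2=\sigma_p^2+\sigma^2$. Let $\Omega$ have probability density $f^2/B$, and let $Y$ be an independent centered Gaussian of variance $\sigma_1^2$. Set
\begin{align}
\varepsilon&=\Pr\!\left(|\beta_i\Omega+Y|>\frac T2\right)+\frac{0.61}{B\sigma_1},
\qquad \rho=3\varepsilon\left(\frac{\beta_s}{\pi\sigma_1^2}+2\varepsilon\right),\label{eq:eps}\\
q&=0.842\,b-\frac1B\left(\frac{0.341}{\sigma_0}+\frac{0.565\,r}{\sigma_\Delta}\right)-\varepsilon .\label{eq:q}
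\end{align}
Here $\varepsilon$ bounds the probability of assigning an idler to the wrong pulse, $\rho$ bounds the excess of accidentals caused by pulsing, and $q$ bounds the accepted fraction of pairs. Our main result, proved in Methods, is that whenever $q>0$,
\begin{equation}\label{eq:main}
\boxed{\;Q\ \ge\ \frac{K\,q^2}{2\sqrt2\,\sigma_\Delta\,(1+\rho)}\;}
\end{equation}
For rectangular filters with $B\sigma\gg1$, the choice $\sigma_0=\sigma(B\sigma)^{-1/3}$ gives
\begin{equation}\label{eq:asym}
Q\ \ge\ 0.177\,\frac K\sigma\,\sqrt{\frac{2}{1+r^2}}\;\Bigl[1-O\bigl((B\sigma)^{-2/3}\bigr)\Bigr].
\end{equation}
At fixed $r$, the error term is uniform over all fiber lengths with $\beta_i\ge\sigma^2$. Comparison with Eq.~\ref{eq:dcm} shows that the scheme acts as a compensator of transmission $\sqrt{2/(1+r^2)}$. For equal arms this compensator is lossless.

\section*{Comparison with earlier schemes}

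Two upper bounds place this rate in context. Both allow any repetition rate and any rule for accepting pairs of tags, and both refer to one pair of detection channels. First, for every pump waveform and any passive linear optics in the two arms,
\begin{equation}\label{eq:any}
Q\le\frac{K}{\sqrt{2\pi}\,\sigma}.
\end{equation}
For equal arms, the leading term of Eq.~\ref{eq:asym} is within a factor of 2.3 of this limit. Second, consider any source with a real Gaussian pair amplitude and no compensator. This class contains the optimized sources of Lasota and Kolenderski\cite{lasota} and, as a limit, CW sources behind narrow Gaussian filters. Every such source obeys
\begin{equation}\label{eq:unchirped}
Q\le\frac{K}{\sqrt{2\pi(\beta_s+\sigma^2)}} .
\end{equation}
This bound falls as the inverse square root of the length, while Eq.~\ref{eq:asym} stays constant.

Table~\ref{tab:compare} evaluates the finite bounds. The chirped pump beats the DCM scheme in every row. With detectors as fast as those of the 248~km experiment,\cite{neumann22} it also beats the entire unchirped Gaussian class. At 80~ps jitter and 155~km, our bounds do not establish that second separation.

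\begin{table}[h]
\centering\small
\caption{Bounds on $Q/K$ in units of $10^9~\mathrm{s}^{-1}$}\label{tab:compare}
\begin{tabular}{@{}cccccccc@{}}
\toprule
Arms (km) & Jitter & Filter & \makecell{CW with DCM\\(Eq.~\ref{eq:dcm})} & \makecell{Unchirped\\(Eq.~\ref{eq:unchirped})} & \makecell{This work\\(Eq.~\ref{eq:main})} & \makecell{Any pump\\(Eq.~\ref{eq:any})} & \makecell{Equivalent\\loss}\\
\midrule
93 + 62 & 80 ps & 100 GHz & $\le0.74$ (10 dB) & $\le7.7$ & $\ge\mathbf{3.9}$ & $\le16.7$ & 2.8 dB\\
93 + 62 & 80 ps & 400 GHz & $\le0.74$ (10 dB) & $\le7.7$ & $\ge\mathbf{5.0}$ & $\le16.7$ & 1.7 dB\\
93 + 62 & 38 ps & 400 GHz & $\le1.6$ (10 dB) & $\le8.4$ & $\ge\mathbf{9.8}$ & $\le35$ & 2.1 dB\\
200 + 200 & 38 ps & 400 GHz & $\le3.2$ (7 dB) & $\le5.9$ & $\ge\mathbf{11.7}$ & $\le35$ & 1.3 dB\\
\bottomrule
\end{tabular}
\begin{minipage}{\linewidth}\footnotesize\smallskip
The first row has the parameters of Du et al.; the others are design examples. Filters are rectangular. Jitter is the full width at half maximum (FWHM) for two detectors combined. The assumed DCM loss is in parentheses. The chirped pump outperforms a CW link with any DCM whose loss exceeds the last column.
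\end{minipage}
\end{table}

\section*{Predicted distribution over 155 km deployed fiber}

The link of Du et al.\ has arms of 93~km and 62~km, so $r=3/2$. With its 100~GHz filters we choose $\sigma_0=8$~ps. The pump then consists of 27~ps pulses (FWHM) at 744~MHz, stretched to 180~ps by about $-1340$~ps/nm. This is close to the $-1360$~ps/nm module used in their 93~km experiment. The chip, the filters and the detectors are unchanged.

Equation~\ref{eq:main} gives at least 5.2 times the rate of the DCM scheme at its best window, and 6.0 times the rate at the 60~ps window that was used. Scaling the measured 0.7 pairs per second predicts about 4 pairs per second at the same accidental fraction.

This operating point needs about half the original pair generation rate. The peak pump power is 2.3 times the CW value and the average power is 0.32 times that value. Noise that is linear in pump power, such as Raman scattering, is therefore smaller per pair than before. We have not counted this benefit.

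\section*{Recovery of entanglement from polarization mode dispersion}

PMD applies a frequency-dependent unitary $U_j(\Omega_j)$ to each photon. Entanglement is degraded when the frequency is not observed. Existing remedies narrow the band, choose favorable bases, or cancel the first-order term.\cite{shtaif,rodimin} In our scheme each arrival time records the frequency, $\Omega_j\approx t_j/\beta_j$, as in a fiber spectrometer.\cite{brida,avenhaus} A CW link with a DCM erases this record, even if the DCM is lossless.

Let $U_j$ be defined for all $\Omega$, with $\|U_j'\|\le\tau_j/2$ and $\|U_j''\|\le c_j$. Thus $\tau_j$ bounds the differential group delay, and the principal axes may vary with frequency. Suppose also that $\tau_f^2=B^{-1}\int f'^2$ is finite. Consider the accepted true pairs that are assigned to their own pulse. Their mean fidelity $F_{\rm tag}$ with the maximally entangled state $U_s(t_s/\beta_s)\otimes U_i(t_i/\beta_i)|\Phi\rangle$ satisfies
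\begin{equation}\label{eq:pmd}
1-F_{\rm tag}\le\frac{\delta^2}{q},\qquad
\delta=\sum_{j=s,i}\frac{\tau_j\sqrt{(\sigma_p+\tau_f)^2+\sigma^2}+c_j}{2\beta_j}.
\end{equation}
No expansion in the order of PMD is made.

Du et al.\ do not report the differential group delay, so we give only an illustration. A first-order delay of 3~ps in the signal arm costs about 7\% of fidelity over a 100~GHz band. For $\tau_s=3$~ps, $c_s=10~\mathrm{ps}^2$ and no PMD in the idler arm, Eq.~\ref{eq:pmd} leaves less than 0.4\%.

The target state is known once the fibers have been characterized. Its projector is a combination of Pauli products with coefficients that depend on the tags, so $F_{\rm tag}$ can be estimated from randomly chosen Pauli measurements with no added optics. Key distribution with fixed analyzers does not automatically share this gain, because a rotation cannot in general be undone after measurement.

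\section*{Discussion}

We have shown that a link with the source near its middle can keep a jitter-limited coincidence window at any length with no compensator in the path of the photons. This avoids both the insertion loss of nonlocal compensation and the square-root broadening of unchirped sources. Equation~\ref{eq:any} shows that, for given detectors and efficiencies, further pump or dispersion engineering can gain only a constant factor per channel pair.

The scheme requires dispersion in both arms. It does not help when one photon is detected at the source, as in the 93~km experiment of Du et al. For the unequal dispersions measured on the 248~km link\cite{neumann22} ($r\approx3.4$), the equivalent loss is about 4~dB even with wide filters.

The users must also share the pump clock. Drifts of the two fiber delays add in Eq.~\ref{eq:rule}, whereas they partly cancel in a time difference. Delay tracking must therefore be faster than on a CW link.

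Finally, the rates given here are predictions, and the measured records stand until they are tested. Equation~\ref{eq:main} is proved for quadratic dispersion without PMD, while Eq.~\ref{eq:pmd} concerns true pairs only. We therefore do not predict a single overall fidelity for the deployed link. Nonlinear absorption, self-phase modulation and polarization-dependent loss lie outside the model.

\section*{METHODS}

\subsection*{Coincidence model}

For a given pump field, the source emits a zero-mean Gaussian state. With polarization indices $\mu,\mu'$, its nonzero second moments are
\begin{equation}
\langle a_{s\mu}(t)a_{i\mu'}(t')\rangle=\delta_{\mu\mu'}\xi(t)\delta(t-t'),\qquad
\langle a^\dagger_{j\mu}(t)a_{j\mu'}(t')\rangle=\delta_{\mu\mu'}\frac{|\xi(t)|^2}{h_j}\delta(t-t')
\end{equation}
and their conjugates. For $\eta_j\ll1$, coincidences are given by the normally ordered fourth moment of the propagated fields. By Wick's theorem, the polarization matrix at tags $(t_s,t_i)$ is
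\begin{equation}
P(t_s,t_i)\,|\Phi\rangle\langle\Phi|+S_s(t_s)S_i(t_i)\,I/4 ,
\end{equation}
where $P$ is the pair density and $S_j$ are the singles rates, all convolved with the jitter. The two terms give $R$ and $A$. Averaging over the pulse phases makes $P$ a sum of single-pulse densities.

Let $g$ be the mean rate of generated pairs whose signal photon passes its filter. The same rate applies to the idler. The mean singles rates are $\bar S_j=\eta_jg/h_j$. If a fraction $q_*$ of these pairs also passes the other filter and the timing rule, then $R=\eta_s\eta_igq_*$. Writing $A=\bar S_s\bar S_iw_*$ gives
\begin{equation}\label{eq:Qform}
Q=Kq_*^2/w_* .
\end{equation}

For a CW pump, $w_*=w$ and the second filter passes a fraction $b$. The time difference contains independent Gaussian jitter of variance $2\sigma^2$, so $q_*\le b\erf(w/4\sigma)$. The DCM multiplies $K$ by $\eta_D$. The maximum of $\erf^2(z)/z$ is 0.7102, at $z=0.99$, which proves Eq.~\ref{eq:dcm}.

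\subsection*{Separation of the dispersion phase}

Put $k_s=1/(1+r)$ and $k_i=r/(1+r)$, and change variables by
\begin{equation}
\Omega_s=k_s\Omega_++\nu,\qquad\Omega_i=k_i\Omega_+-\nu .
\end{equation}
The Jacobian is one and $\Omega_+=\Omega_s+\Omega_i$. The time conjugate to $\Omega_+$ is $u=(t_s+rt_i)/(1+r)$. Since $\beta_sk_s=\beta_ik_i=\beta_p$, the cross term vanishes:
\begin{equation}
\beta_s\Omega_s^2+\beta_i\Omega_i^2=\beta_p\Omega_+^2+(\beta_s+\beta_i)\nu^2 .
\end{equation}
The pair amplitude of one pulse is the self-convolution of Eq.~\ref{eq:pump}. It is proportional to $\alpha(\Omega_+)e^{-i\beta_p\Omega_+^2/2}$, where $\alpha^2$ is the centered normal density of variance $1/(4\sigma_0^2)$. The amplitudes before and after the fibers are therefore
\begin{align}
\psi_{\rm in}&=B^{-1/2}\alpha(\Omega_+)f(\Omega_s)f(\Omega_i)\,e^{-i\beta_p\Omega_+^2/2},\label{eq:in}\\
\psi_{\rm out}&=B^{-1/2}\alpha(\Omega_+)f(\Omega_s)f(\Omega_i)\,e^{i(\beta_s+\beta_i)\nu^2/2}.\label{eq:out}
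\end{align}
Because $\int f^2=B$, squared norms in this normalization are fractions of $g$. At fixed $r$, the length enters Eq.~\ref{eq:out} only through a phase that depends on $\nu$. This phase commutes with $u=-i\partial/\partial\Omega_+$, so the distribution of $u$ does not depend on the length.

\subsection*{Accepted pair fraction}

Let $\sigma_u=\sigma_\Delta/(1+r)$ and $a=\sqrt2\sigma_u$, so that Eq.~\ref{eq:rule} reads $|u|\le a$. We have
\[
\alpha(\Omega_++\lambda/2)\,\alpha(\Omega_+-\lambda/2)=\alpha(\Omega_+)^2e^{-\sigma_0^2\lambda^2/2}.
\]
Including jitter, the Fourier transform of the distribution of $u$ is thus $e^{-\sigma_u^2\lambda^2/2}\,\E J/B$. The expectation is over $\Omega_+$ with density $\alpha^2$, and
\begin{equation}
J=\int d\nu\prod_{\pm}f\bigl(\nu+k_s(\Omega_+\pm\lambda/2)\bigr)\,f\bigl(\nu-k_i(\Omega_+\pm\lambda/2)\bigr).
\end{equation}

H\"older's inequality gives $J\le bB$. For a lower bound, note that the four shifts differ by at most $d=|\Omega_+|+k_i|\lambda|$, and that the integrand is at least the minimum of the four translates of $f^4$. Each superlevel set of $f^4$ is an interval, and intersecting its four translates shortens it by at most $d$. Integration over levels in $[0,1]$ gives $J\ge bB-d$. Hence
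\begin{equation}\label{eq:J}
0\le bB-\E J\le\frac{1}{\sqrt{2\pi}\,\sigma_0}+k_i|\lambda| .
\end{equation}

The fraction of pairs that pass both filters and have $|u|\le a$ is
\begin{equation}
q_0=\frac1\pi\int\frac{\sin a\lambda}{\lambda}\,e^{-\sigma_u^2\lambda^2/2}\,\frac{\E J}{B}\,d\lambda .
\end{equation}
Replacing $\E J$ by $bB$ gives $b\erf(1)\ge0.842\,b$. The deficit in Eq.~\ref{eq:J} can lower $q_0$ only where the kernel $\sin(a\lambda)/\lambda$ is positive. The kernel is negative only for $|\lambda|>\pi/a$, where its modulus is at most $a/\pi$. Its positive part therefore satisfies
\begin{equation}
\frac1\pi\int\Bigl(\frac{\sin a\lambda}{\lambda}\Bigr)_+e^{-\sigma_u^2\lambda^2/2}d\lambda\le\erf(1)+\frac{2}{\pi^{3/2}}\erfc\frac\pi2<0.853 .
\end{equation}
The mean of $\sin^2$ under a centered Gaussian is at most $1/2$. By the Cauchy--Schwarz inequality, for all $x$ and all $v>0$,
\begin{equation}\label{eq:sin}
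\frac1\pi\int|\sin x\lambda|\,e^{-v^2\lambda^2/2}d\lambda\le\frac1{\sqrt\pi\,v}<\frac{0.565}{v}.
\end{equation}
We apply these two estimates to the two terms of Eq.~\ref{eq:J} and use $k_i/\sigma_u=r/\sigma_\Delta$. The result is $q_0\ge q+\varepsilon$, with $q$ as in Eq.~\ref{eq:q}.

\subsection*{Pulse assignment and accidental counts}

The singles profile of one pulse is the convolution of $|\xi|^2$, the squared impulse response of the arm, and the jitter. Its characteristic function is
\begin{equation}
\chi_j(\omega)=\frac{e^{-\sigma_1^2\omega^2/2}}{B}\int f_+f_-\,e^{i\beta_j\Omega\omega}\,d\Omega,\qquad f_\pm=f(\Omega\pm\omega/2).
\end{equation}
Replacing $f_+f_-$ by $f^2$ gives the characteristic function $\chi_j^0$ of $\beta_j\Omega+Y$. Log-concavity implies $f_+f_-\le f^2$. Since $0\le f\le1$ and $f$ has total variation 2,
\[
\int(f^2-f_+f_-)=\frac12\int(f_+-f_-)^2\le\frac12\int|f_+-f_-|\le|\omega| .
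\]
It follows that
\begin{equation}\label{eq:chi}
|\chi_j(\omega)-\chi_j^0(\omega)|\le y(\omega):=\frac{|\omega|}{B}e^{-\sigma_1^2\omega^2/2},\qquad \max y=\frac{1}{\sqrt e\,B\sigma_1}\le\varepsilon .
\end{equation}

The probability that an idler tag lies within $T/2$ of its own pulse is $\pi^{-1}\int\omega^{-1}\sin(\omega T/2)\chi_i\,d\omega$. By Eqs.~\ref{eq:sin} and \ref{eq:chi}, it differs from the corresponding probability for $\beta_i\Omega+Y$ by less than $0.565/(B\sigma_1)$. An idler is therefore misassigned with probability at most $\varepsilon$. Requiring its partner to pass the signal filter can only remove such events. The fraction of pairs that are both correctly assigned and accepted is thus at least $q_0-\varepsilon\ge q$, and so $q_*\ge q$.

For the accidentals, let $\omega_l=2\pi l/T$. The periodic signal rate is $S_s(t)=\bar S_s\sum_l\chi_s(\omega_l)e^{-i\omega_lt}$. Each idler tag opens one signal window of width $w=2\sqrt2\sigma_\Delta$, centered at $-r\hat t$, where $\hat t$ is the idler tag folded into $[-T/2,T/2)$. Therefore
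\begin{equation}\label{eq:A}
A=\bar S_s\bar S_i\,w\sum_l\chi_s(\omega_l)\,\frac{\sin(\omega_lw/2)}{\omega_lw/2}\;\E\,e^{ir\omega_l\hat t}.
\end{equation}
The term $l=0$ equals one. The choice $T=\beta_sB$ gives $\beta_s\omega_l=\beta_ir\omega_l=2\pi l/B$. The condition $\sum_mf(\Omega+mB)^2=1$ then gives $\chi_s^0(\omega_l)=\chi_i^0(r\omega_l)=0$ for $l\ne0$. Folding changes the idler tag with probability at most $\varepsilon$. For $l\neq0$ we obtain
\[
|\chi_s(\omega_l)|\le y(\omega_l),\qquad|\E\,e^{ir\omega_l\hat t}|\le y(r\omega_l)+2\varepsilon\le3\varepsilon .
\]
The function $y$ is unimodal on the positive axis, so
\[
\sum_{l\ne0}y(\omega_l)\le\frac{2}{\omega_1}\int_0^\infty y\,d\omega+2\max y\le\frac{\beta_s}{\pi\sigma_1^2}+2\varepsilon .
\]
Equation~\ref{eq:A} now gives $w_*\le w(1+\rho)$. Substitution in Eq.~\ref{eq:Qform} proves Eq.~\ref{eq:main}.

For a rectangular filter, $b=1$ and
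\begin{equation}\label{eq:ray}
\Pr\!\left(|\beta_i\Omega+Y|>\frac T2\right)\le\frac{2}{\beta_iB}\,\E\Bigl(Y-\frac{(r-1)\beta_iB}{2}\Bigr)_+\le\frac{\sigma_1}{\beta_iB}.
\end{equation}
Take $\sigma_0=\sigma(B\sigma)^{-1/3}$ and $\beta_i\ge\sigma^2$. Since $\sigma\le\sigma_1\le\sigma+\sigma_0+\beta_i/(2\sigma_0)$, we have $\varepsilon=O((B\sigma)^{-2/3})$. Since $\sigma_1^2\ge\beta_p$, we have $\beta_s/\sigma_1^2\le1+r$, so $\rho$ is of the same order. So are $1/(B\sigma_0)$ and $\sigma_0^2/\sigma^2$. This proves Eq.~\ref{eq:asym}.

\subsection*{Upper bounds on the rate}

Here the filters and the phase matching are arbitrary. Let $P_s$ and $P_i$ be the marginals of $P$. At most a fraction $h_s$ of the signal counts comes from pairs, and a partner is detected with probability at most $\eta_i$. Hence $P_s\le\eta_ih_sS_s$, and likewise $P_i\le\eta_sh_iS_i$, so that $P_sP_i\le KS_sS_i$.

Suppose the conditional density of the signal tag given the idler tag is at most $M$, which means $P\le MP_i$. Let $W$ be any set of accepted tags with $t_s$ in an interval of length $D$. The Cauchy--Schwarz inequality gives
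\begin{equation}
\Bigl(\int_WP\Bigr)^2\le\int_WS_sS_i\int_W\frac{P^2}{S_sS_i}\le KM\int_WS_sS_i\int_W\frac{P}{P_s}\le KMD\int_WS_sS_i .
\end{equation}
The left side is $(RD)^2$ and the last integral is $AD$, so $Q\le KM$. Convolution with the signal jitter always allows $M=1/(\sqrt{2\pi}\sigma)$. This proves Eq.~\ref{eq:any}.

Now let the normalized spectral amplitude $\psi$ at the source be real. For any real $c$, the observable $t_s+ct_i$ after the fibers equals $X+Z$ at the source, where $X=t_s+ct_i$ and $Z=\beta_s\Omega_s+c\beta_i\Omega_i$. The function $X\psi$ is imaginary and $Z\psi$ is real, so their symmetrized covariance vanishes. The uncertainty relation gives
\begin{equation}
\Var(X+Z)=\Var X+\Var Z\ge|\langle[X,Z]\rangle|=\beta_s+c^2\beta_i\ge\beta_s .
\end{equation}
This is the argument behind the standard quantum limit for a free mass, and the chirp evades it in the same way as Yuen's contractive states.\cite{yuen}

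If $\psi$ is also Gaussian, the tags from one pulse are jointly normal. The conditional variance of the signal tag is then the minimum over $c$ of the variance of $t_s+ct_i$, which is at least $\beta_s+\sigma^2$ with jitter. Each pulse thus obeys $P\le MP_i$ with $M=[2\pi(\beta_s+\sigma^2)]^{-1/2}$. Summing over pulses preserves this inequality and proves Eq.~\ref{eq:unchirped}.

\subsection*{Polarization mode dispersion bound}

Consider one arm and drop its index. Let $t=-i\partial_\Omega$ be the time at the fiber input and let $x$ be the jitter. The output tag divided by $\beta$ corresponds to the input operator $\Omega+\theta/\beta$, where $\theta=t+x$. Since $[\theta,\Omega]=-i$,
\begin{equation}
U(\Omega+z\theta)=e^{iz\theta^2/2}\,U(\Omega)\,e^{-iz\theta^2/2},\qquad \tfrac i2[\theta^2,U]=U'\theta-\tfrac i2U'' .
\end{equation}
We differentiate in $z$ and integrate from 0 to $1/\beta$. The exponentials are unitary and commute with $\theta$, and $\|\psi_{\rm in}\|\le1$. Hence
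\begin{equation}\label{eq:duhamel}
\bigl\|[U(\Omega+\theta/\beta)-U(\Omega)]\,\psi_{\rm in}\otimes\Phi\bigr\|\le\frac{\tau\|\theta\psi_{\rm in}\|+c}{2\beta}.
\end{equation}
The product rule applied to Eq.~\ref{eq:in} gives $\|t\psi_{\rm in}\|\le\sigma_p+\tau_f$. From here on, squared norms include the average over the jitter, so $\|\theta\psi_{\rm in}\|^2\le(\sigma_p+\tau_f)^2+\sigma^2$.

Apply the inverse of $U_s(t_s/\beta_s)\otimes U_i(t_i/\beta_i)$ to the output with PMD. By Eq.~\ref{eq:duhamel} and the triangle inequality over the two arms, the result is within distance $\delta$ of $\psi_{\rm out}\otimes\Phi$. Restrict both vectors to correctly assigned, accepted tags, and call them $v$ and $v_0$. Then $\|v-v_0\|\le\delta$ and $\|v_0\|^2\ge q$. The distance from $v_0$ to the line through $v$ is at most $\delta$, so the squared sine of the angle between them is at most $\delta^2/q$. The vector $v_0$ lies in the subspace with polarization $\Phi$. The relative weight of $v$ outside that subspace is therefore at most $\delta^2/q$, which is Eq.~\ref{eq:pmd}.

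\subsection*{Link parameters}

We use $23~\mathrm{ps^2/km}$, which corresponds to 18~ps/(nm$\cdot$km). For the 155~km link, $\beta_s=2139$, $\beta_i=1426$ and $\beta_p=855.6~\mathrm{ps^2}$. We read the 80~ps jitter of Du et al.\ as a two-detector FWHM, giving $\sigma=24$~ps. A value of 38~ps gives $\sigma=11.4$~ps. Table~\ref{tab:values} lists the intermediate values, with Eq.~\ref{eq:ray} used for $\varepsilon$. In every row $T>24\sigma_p$, so the pulses are well separated at the chip.

\begin{table}[h]
\centering\small
\caption{Values entering Eq.~\ref{eq:main} for the rows of Table~\ref{tab:compare} (times in ps)}\label{tab:values}
\begin{tabular}{@{}ccccccccccc@{}}
\toprule
Row & $r$ & $B$ (rad/ps) & $\sigma$ & $\sigma_0$ & $\sigma_\Delta$ & $\sigma_1$ & $\varepsilon$ & $\rho$ & $q$ & Bound ($10^9~\mathrm{s^{-1}}$)\\
\midrule
1 & 1.5 & 0.6283 & 24 & 8 & 47.67 & 59.2 & 0.0164 & 0.0112 & 0.7294 & 3.90\\
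2 & 1.5 & 2.513 & 24 & 5 & 45.04 & 89.0 & 0.0027 & 0.0008 & 0.8046 & 5.07\\
3 & 1.5 & 2.513 & 11.4 & 3 & 21.88 & 143.1 & 0.0017 & 0.0002 & 0.7796 & 9.82\\
4 & 1 & 2.513 & 11.4 & 3 & 17.20 & 383.5 & 0.0271 & 0.0052 & 0.7566 & 11.70\\
\bottomrule
\end{tabular}
\end{table}

For the 60~ps window of Du et al., $\erf(w/4\sigma)=0.623$, and Eq.~\ref{eq:dcm} gives $Q/K\le0.648\times10^9~\mathrm{s^{-1}}$. Since $A/R\propto gw_*/q_*$, row 1 reaches the same accidental fraction when $g$ is multiplied by $(0.729/0.623)(60/136.3)\approx0.52$. The peak pump power then changes by the factor $[0.52\,T/(\sqrt{2\pi}\sigma_p)]^{1/2}\approx2.3$. The ratio of average to peak power is $2\sqrt\pi\sigma_p/T\approx0.14$.

The reported singles rates of 15 and 40~kcps become about 8 and 210~kcps. The reported background is below 200~cps, or at most 2~kcps in the idler arm once the DCM is removed. We estimate that it adds about 4\% to $A$.

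The PMD illustration uses row 1 with a raised-cosine passband of roll-off 0.1. This gives $b=0.975$, $\tau_f=7.9$~ps, $\sigma_p=54.1$~ps, $q>0.70$ and $\delta<0.05$. The uncorrected first-order infidelity is the band average of $\sin^2(\tau_s\Omega/2)$, which is 0.071 for a rectangular 100~GHz band.

\section*{RESOURCE AVAILABILITY}

\subsection*{Data and code availability}
No data or code were generated. Measured values are taken from the cited papers, and all other numbers follow from the formulas above.

\end{document}
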